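\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Cycle components of random digraphs through the phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the cycle components (strong components that consist of one directed
cycle) of a random digraph with $n$ nodes and mean degree $z$. We find their
expected number up to $o(1)$ for every $z$, the critical window included, locate
its peak, and prove a Poisson law that is uniform in $z$. When edges are added
one at a time, we show that the births of cycle components form a Poisson
process up to a bounded expected number of exceptions, and that their expected
total is $\frac89\ln n$ plus a constant, up to $o(1)$.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{intr}

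Many of the networks met in computing, biology, and the social sciences have
connections that point one way only: a page links to another, a gene regulates
another, a process waits for another. Directed cycles have a special role in
such networks, since they allow an influence to return to its source. Feedback
loops and deadlocks are familiar instances. The simplest unit of feedback is a
cycle component, that is, a strong component made of a single directed cycle.

For undirected random graphs, the study of cycles goes back to Erd\H{o}s and
R\'enyi \cite{er60}. The cycles and unicyclic components found near the
transition at mean degree $z=1$ were later described by Janson \cite{j03} and by
Ben-Naim and Krapivsky \cite{bk04}. Janson, Knuth, \L uczak, and Pittel
\cite{jklp93} followed the graph through that transition edge by edge, and
called for a similar analysis of the directed case.

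Random digraphs have their own transition at $z=1$, established by Karp
\cite{k90} and \L uczak \cite{l90}. Their cycle components were counted by
Barbosa, Donangelo, and Souza \cite{bds03}, who used branching-process
approximations to obtain the expected number for fixed $z\neq1$. Their
expressions contain an adjustable cutoff and, as they point out, fail near
$z=1$. This is where their simulations show the number to be largest.

Much has since been learned about this region. \L uczak and Seierstad
\cite{ls09} showed that the critical window has width $n^{-1/3}$ and described
the largest components on either side of it. Inside the window, Coulson
\cite{c19} bounded the tails of the size of the largest strong component, and
Goldschmidt and Stephenson \cite{gs19} found the limit of the strong components
rescaled by $n^{1/3}$. Dovgal, de Panafieu, Ralaivaosaona, Rasendrahasina, and
Wagner \cite{dprrw20} computed, among other things, the probabilities that the
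digraph is acyclic and that all its nontrivial strong components are cycles.
These results do not give the number of cycle components. In the scaling limit,
for example, the cycles that make up nearly all of that number shrink to points.

Here we determine this number for all $z$. In the window its mean is
$\frac13\ln n+\Gamma(\lambda)+o(1)$, where $\lambda=n^{1/3}\ln z$ and $\Gamma$
is an explicit Brownian functional. The mean peaks at a distance of order
$n^{-1/3}$ to the right of $z=1$, and the law is asymptotically Poisson
uniformly in $z$. We also count the cycle components that ever exist as $z$
grows. There are about $\frac89\ln n$ of them, and five eighths are born after
the critical point. This evolution keeps the node set fixed, unlike those
studied in \cite{bds03b}.

Section \ref{old} collects the known facts that we need. The new results are
derived in Section \ref{new}, where each theorem is stated at the end of its
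proof. Section \ref{concl} contains our conclusions.

\section{Random digraphs}\label{old}

\subsection{Definitions and known results}\label{old:known}

We use the model of \cite{bds03}. The digraph $D$ has node set $\{1,\ldots,n\}$,
and each of the $n^2$ possible edges, self-loops included, is present
independently with probability $p\in(0,1)$. We write $q=1-p$ and $z=pn$. A strong
component is a subgraph induced by a maximal set of mutually reachable nodes. It
is a cycle component if its edges form exactly one directed cycle, possibly a
self-loop. We let $K$ be the number of cycle components of $D$ and
$\kappa_n(z)=\Ex K$.

Let $\eta=\eta(z)$ be the extinction probability of a Poisson branching process
of mean $z$, that is, the least root of $\eta=e^{-z(1-\eta)}$, and let
$\theta=1-\eta$. The following facts are standard \cite{h17}. The function $\eta$
is Lipschitz, equals $1$ for $z\le1$, and decays exponentially for large $z$. On
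any bounded interval $(1,z_0]$, $\theta$ is of the order of $z-1$, and
$\theta=2(z-1)+O((z-1)^2)$. For $z>1$, the process conditioned on extinction is
a Poisson branching process of mean $z\eta$.

Putting $\eta=e^{-2w}$ gives $z=e^ww/\sinh w\le e^w$, so $\eta\le z^{-2}$ for
$z>1$. By Markov's inequality, the total progeny $Z$ of $m$ progenitors then
satisfies
\begin{equation}\label{progeny}
\Pb(Z\le h)\ge\eta^m-\frac{m}{(1-1/z)h}.
\end{equation}

If the cutoff is removed from the expressions of \cite{bds03} and $n$ tends to
infinity with $z\neq1$ fixed, they reduce to
\begin{equation}\label{kinf}
\kappa_\infty(z)=\sum_{m\ge1}\frac{z^ms_m}{m}
=\ln\frac{1-z\eta^2}{(1-z\eta)^2},
\qquad s_m=2\eta^m-\eta^{2m}.
\end{equation}
This equals $-\ln(1-z)$ for $z<1$ and diverges at $z=1$.

\subsection{Exploration of out-components}\label{old:explore}

Let $M$ be a set of $m$ nodes, and let $\tau$ be the number of nodes reachable
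from $M$, those of $M$ included. We find them by the usual exploration
\cite{k90}. At first the nodes of $M$ are active and all others unreached. Each
step takes the least active node, tests its edges to the unreached nodes, makes
the heads of the edges found active, and retires the node. Edges into $M$ are
never tested.

Let $U_t$ be the number of unreached nodes after $t$ steps. Then $U_0=n-m$, and
given the past $U_t$ is binomial with parameters $U_{t-1}$ and $q$. We use this
rule to define $U_t$ for all $t$. The number of active nodes is $A_t=n-t-U_t$.
It falls by at most one per step, and $\tau$ is its first zero. Also, $\tau$ is
stochastically dominated by the total progeny of $m$ progenitors in a Poisson
branching process of mean $y=-n\ln q$.

Equivalently, $\tau$ is the final size of a Reed--Frost epidemic, and we shall
use a theorem of Martin-L\"of \cite{ml98}. If $n^{1/3}\ln z\to\lambda$ and
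$mn^{-1/3}\to x>0$, then $\tau n^{-2/3}$ converges in distribution to the first
zero of
\begin{equation}\label{parabola}
x+W_t+\lambda t-t^2/2,
\end{equation}
where $W$ is a standard Brownian motion.

We also need a version of Wald's identity for epidemics (cf.\ \cite{b86}). For
$0\le b<1$, the binomial rule shows that $[1+bq^{-t}/(1-b)]^{U_t}$ is a
martingale. Stopping it at $\tau\le n$, where $U_\tau=n-\tau$, gives
\begin{equation}\label{wald}
\Ex g_b(\tau)=(1-b)^m,\qquad g_b(s)=(1-b+bq^{-s})^{n-s}(1-b)^s.
\end{equation}
Hence $\Pb(\tau\le t)\le(1-b)^m/\min_{s\le t}g_b(s)$. Since
$1-b+bq^{-s}\ge q^{-bs}\ge e^{bps}$, we have
\begin{equation}\label{glow}
\ln g_b(s)\ge s\,[bp(n-s)+\ln(1-b)].
\end{equation}
For $b=\theta(p(n-t))$ the bracket is nonnegative when $s\le t$, so
\begin{equation}\label{small}
\Pb(\tau\le t)\le\eta(p(n-t))^m.
\end{equation}

\section{Cycle components in random digraphs}\label{new}

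\subsection{Exact results}\label{new:exact}

We begin with what can be said for every $n$ and $p$. Fix a directed cycle with
node set $M$. As in \cite{c19}, we decide whether it is a component by exploring
from $M$. There are $m\tau$ possible edges into $M$ from the nodes reachable from
$M$. The cycle is a cycle component exactly when its own $m$ edges are the only
ones present among them. Given all edges with heads outside $M$, this has
probability $p^mY_m$, where $Y_m=q^{m(\tau-1)}$. Setting
$\alpha_m=n(n-1)\cdots(n-m+1)p^m$, we obtain
\begin{equation}\label{exact}
\kappa_n(z)=\sum_{m\ge1}\frac{\psi_m}{m},\qquad\psi_m=\alpha_m\Ex Y_m.
\end{equation}
Here $\psi_m$ is the expected number of nodes in cycle components of length $m$,
and $\psi_m=0$ for $m>n$.

The bound $\psi_m\le\alpha_m\le z^m$ is of no use for $z>1$, and our next aim is
to replace it. Let $t\ge1$ be an integer and $\xi=n(1-q^t)/t$. We claim that
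\begin{equation}\label{xi}
\Pb(\tau\le t)\le\xi^{-2m}.
\end{equation}
We may assume $\xi>1$, and we take $b=1-\xi^{-2}$ in (\ref{wald}). For $s\le t$
and $u=s/n$, concavity gives $1>1-q^s\ge\xi u$. Thus $q^{-s}\ge1/(1-\xi u)$ and
$1-b+bq^{-s}\ge(1-u/\xi)/(1-\xi u)$. Since $\xi^k-\xi^{-k}\ge2k\ln\xi$,
\begin{equation}
\frac{\ln g_b(s)}{n}\ge(1-u)\sum_{k\ge1}\frac{\xi^k-\xi^{-k}}{k}u^k-2u\ln\xi
\ge0,
\end{equation}
and (\ref{xi}) follows.

By the inequality of the arithmetic and geometric means,
$\xi=z(1+q+\cdots+q^{t-1})/t\ge zq^{(t-1)/2}$. So (\ref{xi}) gives
$\Pb(\tau\le t)\le z^{-2m}q^{-m(t-1)}$, which means that
$\Pb(Y_m\ge r)\le z^{-2m}/r$ for $0<r\le1$. Integrating $\min\{1,z^{-2m}/r\}$
over $r$ yields
\begin{equation}\label{psibound}
\psi_m\le z^{-m}(1+2m\ln z)\qquad(z\ge1).
\end{equation}
Summing the two bounds on $\psi_m$, we get
\begin{equation}\label{kbound}
\kappa_n(z)\le\ln\frac1{1-z}\quad(z<1),\qquad
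\kappa_n(z)\le\ln\frac z{z-1}+\frac{2\ln z}{z-1}\quad(z>1).
\end{equation}

The exploration also shows how $\kappa_n$ varies. Consider the event that it
follows a given history, of $\tau$ steps, and that the given cycle is a cycle
component. This event prescribes the state of $k=m\tau+\sum_{t<\tau}U_t$ edges,
of which $\tau$ are present. Its probability $p^\tau q^{k-\tau}$ has a derivative
in $p$ of the sign of $\tau-pk$. Now $U_t\le n-m$ implies $k\le n\tau$, so
$\tau-pk\ge\tau(1-z)$. The inequality is strict if the first step reaches a new
node. As $\kappa_n$ is a finite sum of such probabilities, we have proved the
following.

\begin{thm}\label{thm:exact}
For all $n\ge2$ and $0<p<1$, the expected number of cycle components is given by
(\ref{exact}) and satisfies (\ref{psibound}) and (\ref{kbound}). Moreover,
$\kappa_n'(z)>0$ for $0<z\le1$.
\end{thm}

\subsection{Basic estimates}\label{new:estimates}

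We now prepare the passage to large $n$. Fix $z_0>1$ and, unless we say
otherwise, let $1/z_0\le z\le z_0$ and let $n$ be large. The letters $C$ and $c$
denote positive constants that may change from line to line. They depend only on
$z_0$, as do the constants implied by $O(\cdot)$. Put
\begin{equation}
\lambda=n^{1/3}\ln z,\qquad\mu=\max\{1,|\lambda|\},\qquad\eps=\mu n^{-1/3}.
\end{equation}
Note that $n\eps^3\ge1$, that $y=z+O(1/n)\le1+C\eps$, and that $\eps=|\ln z|$
when $|\lambda|\ge1$.

Our first estimate says that cycle components much longer than $1/\eps$ are rare:
\begin{equation}\label{decay}
\psi_m\le Ce^{-\eps m/2}.
\end{equation}
For $\lambda\le-1$ this follows from $\psi_m\le z^m$, and for $\lambda\ge1$ from
(\ref{psibound}). For $|\lambda|\le1$, take $b=2\eps$ and
$t=\lceil2n^{2/3}\rceil$. When $s\le t$, the bracket in (\ref{glow}) is at least
$-C\eps^2$, so $g_b(s)\ge c$ and $\Pb(\tau\le t)\le Ce^{-2\eps m}$. If $\tau>t$,
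then $Y_m\le q^{mt}\le e^{-3\eps m/2}$. Multiplying by $\alpha_m\le e^{\eps m}$
gives (\ref{decay}).

The second estimate concerns short cycles. Dominating $\tau$ by a Poisson
branching process of mean $1+C\eps$ and using (\ref{progeny}), we find
$\Pb(\tau>\eps^{-2})\le C\eps m$. If $\tau\le\eps^{-2}$, then
$1-Y_m\le pm\eps^{-2}\le C\eps m$. Since $\alpha_m=1+O(\eps m)$ for
$\eps m\le1$, and $\psi_m\le C$ always, we have for all $m\le n$
\begin{equation}\label{short}
1-\Ex Y_m\le C\eps m,\qquad|\psi_m-1|\le C\eps m.
\end{equation}

The third estimate says that, outside the window, the chance that a set of nodes
has a path back to itself hardly depends on the rest of the digraph. Let
$|\lambda|\ge\lambda_0$, with $\lambda_0$ a large constant, and put
\begin{equation}
L=\left\lfloor\frac{\ln\mu}{10\eps}\right\rfloor,\qquad
\delta=\frac{\ln\mu}{\mu}.
\end{equation}
Then $1\le L\le\delta n^{1/3}$, and $z^m\le\mu^{1/10}$ for $m\le L$. Let $H$ be a
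random digraph with edge probability $p$ on $n'$ nodes, where $n-2L\le n'\le n$.
Add $m\le L$ new nodes, joined to and from $H$ with the same edge probability.
Let $T$ be the number of nodes of $H$ reachable from them. Then
$\rho_m(H)=\Ex(q^{mT}\mid H)$ is the probability, given $H$, that no path leads
from the new nodes through $H$ and back to them. We shall show that
\begin{equation}\label{ltwo}
\Ex\,[\rho_m(H)-s_m]^2\le C\delta.
\end{equation}

For $z<1$ we have $s_m=1$ and $\Ex T\le mz/(1-z)\le Cm/\eps$. So the left-hand
side is at most $pm\,\Ex T\le C\delta$.

For $z>1$, let $h=\lfloor n^{2/3}\rfloor$. We first show that $T$ is either at
most $h$ or close to $\theta n$. In the exploration from the new nodes we have
$U_0=n'$ and
\begin{equation}
A_t=nF(t/n)-(U_t-n'q^t)+O(L),\qquad F(u)=1-u-e^{-zu},
\end{equation}
for $t\le n$. The function $F$ vanishes at $0$ and $\theta$, and $F''\le-c$ on
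$[0,1]$. Thus there is a constant $a>0$ such that $nF(t/n)\ge3a\eps h$ for
$h\le t\le\theta n-h$, and $nF(t_1/n)\le-3a\eps h$ for
$t_1=\lceil\theta n+h\rceil$. The term $O(L)$ is smaller than $a\eps h$ if
$\lambda_0$ is large.

The martingale $q^{-t}U_t$ has variance $n'(q^{-t}-1)\le Ct$, and
$t_1\le C\eps n$. By Kolmogorov's inequality, $|U_t-n'q^t|\le a\eps h$ for all
$t\le t_1$, except with probability at most $Cn/(\eps h^2)\le C/\mu$. Outside
this exceptional event, either $T\le h$ or $|T-\theta n|\le3h$. In the first case
$q^{mT}=1+O(\delta)$, and in the second
$q^{mT}=e^{-z\theta m}+O(\delta)=\eta^m+O(\delta)$. So, if $I$ is the indicator
of $T\le h$,
\begin{equation}\label{dich}
\Ex\,|q^{mT}-\eta^m-(1-\eta^m)I|\le C\delta.
\end{equation}

It remains to show that $\bar I=\Ex(I\mid H)$ is close to $\eta^m$. By
(\ref{progeny}), applied with mean $y$,
\begin{equation}
\Ex\bar I\ge\eta(y)^m-\frac{Cm}{\eps h}\ge\eta^m-C\delta.
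\end{equation}
Next, $\Ex\bar I^2$ is the probability that two separate groups of $m$ new nodes
each reach at most $h$ nodes of $H$. In that case the $2m$ nodes together reach
at most $2h$ nodes of $H$. We apply (\ref{small}) on $n'+2m$ nodes and use that
$\eta$ is Lipschitz, obtaining
\begin{equation}
\Ex\bar I^2\le\eta(p(n'-2h))^{2m}\le\eta^{2m}+Cmn^{-1/3}\le\eta^{2m}+C\delta.
\end{equation}
Hence $\Ex(\bar I-\eta^m)^2\le C\delta$. As $s_m=\eta^m+(1-\eta^m)\eta^m$ and the
quantity inside the expectation in (\ref{dich}) is at most $1$, this proves
(\ref{ltwo}).

To apply (\ref{ltwo}), let $D-M$ be $D$ with the nodes of $M$ deleted, and let
$w_m=\Ex(Y_m\mid D-M)=q^{m^2-m}\rho_m(D-M)$. For $m\le L$ we have
$\alpha_mq^{m^2-m}=z^m[1+O(\delta)]$, and therefore
\begin{equation}\label{psiapprox}
\psi_m=z^m[s_m+O(\delta^{1/2})],\qquad
\alpha_m\Ex|w_m-\Ex w_m|\le Cz^m\delta^{1/2}.
\end{equation}

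We shall sum errors over $m$ three times, always in the same way. Suppose that
$0\le d_m\le Ce^{-\eps m/2}$ for all $m$ and, in case $|\lambda|\ge\lambda_0$,
that $d_m\le C\mu^{-1/10}$ for $m\le L$. Then
\begin{equation}\label{sum1}
\sum_md_m\le C\mu^{-1/20}/\eps.
\end{equation}
If also $d_m\le C\eps m$ for $\eps m\le1$, then
\begin{equation}\label{sum2}
\sum_md_m/m\le C\mu^{-1/20}.
\end{equation}
Both are immediate for $|\lambda|<\lambda_0$. Otherwise, the terms with $m>L$
obey these bounds because $e^{-\eps(L+1)/2}\le\mu^{-1/20}$. The terms with
$m\le L$ contribute at most $C\mu^{-1/10}\ln\mu/\eps$ to (\ref{sum1}). Splitting
at $\eps m=\mu^{-1/10}$ shows that they contribute at most $C\mu^{-1/10}\ln\mu$
to (\ref{sum2}).

\subsection{The expected number}\label{new:mean}

We treat $|\lambda|\ge1$ first. Here $z^ms_m\le2e^{-\eps m}$, and
$z^ms_m=1+O(\eps m)$ for $\eps m\le1$. By (\ref{decay}), (\ref{short}), and
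(\ref{psiapprox}), we may take $d_m=|\psi_m-z^ms_m|$ in (\ref{sum1}) and
(\ref{sum2}). This gives
\begin{equation}\label{outside}
\kappa_n(z)=\kappa_\infty(z)+O(|\lambda|^{-1/20})
\end{equation}
and, for later use,
\begin{equation}\label{nodes}
\sum_m\psi_m=S(z)+O\!\left(\frac{|\lambda|^{-1/20}}{\eps}\right),\qquad
S(z)=\frac{2z\eta}{1-z\eta}-\frac{z\eta^2}{1-z\eta^2}.
\end{equation}
Outside $[1/z_0,z_0]$, both $\kappa_\infty$ and, by (\ref{kbound}), $\kappa_n$
are uniformly small when $z_0$ is large.

Now let $n^{1/3}\ln z$ tend to a finite limit $\lambda$. If $mn^{-1/3}\to x>0$,
then $\alpha_m\to e^{\lambda x}$. By Martin-L\"of's theorem, $\psi_m$ tends to
$\varphi(\lambda,x)=e^{\lambda x}\Ex e^{-x\sigma}$, where $\sigma$ is the first
zero of (\ref{parabola}). Let $\sigma_x$ be the first zero of $x+W_t-t^2/2$.
Removing the drift $\lambda$ by Girsanov's formula, and using
$W_{\sigma_x}=\sigma_x^2/2-x$, we can write
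\begin{equation}\label{phi}
\varphi(\lambda,x)=\Ex\exp\left[-x\sigma_x
+\tfrac12\lambda\sigma_x(\sigma_x-\lambda)\right].
\end{equation}

Subtracting $\sum_{m\le n^{1/3}}1/m$ from (\ref{exact}) leaves a Riemann sum, to
which dominated convergence applies by (\ref{decay}) and (\ref{short}). With
$\gamma$ denoting Euler's constant, we get
\begin{equation}\label{window}
\kappa_n(z)=\tfrac13\ln n+\Gamma(\lambda)+o(1),
\end{equation}
where
\begin{equation}\label{Gamma}
\Gamma(\lambda)=\gamma+\int_0^\infty
\left[\varphi(\lambda,x)-\mathbf 1_{x\le1}\right]\frac{dx}{x}.
\end{equation}
Since this holds along every such sequence, $\Gamma$ is continuous and
(\ref{window}) is uniform for bounded $\lambda$. Comparing (\ref{window}) with
(\ref{outside}) shows that, for $|\lambda|\ge1$,
\begin{equation}\label{match}
\Gamma(\lambda)=-\ln|\lambda|+\mathbf 1_{\lambda>0}\ln3+O(|\lambda|^{-1/20}).
\end{equation}

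We can now locate the peak. By (\ref{phi}), $\Gamma(\lambda)<\Gamma(0)$ for
$\lambda<0$. For $\lambda>0$, the inequality $e^v\ge1+v$ gives
\begin{equation}
\Gamma(\lambda)-\Gamma(0)\ge\tfrac12\lambda(J_2-\lambda J_1),\qquad
J_k=\int_0^\infty\Ex\left(\sigma_x^ke^{-x\sigma_x}\right)\frac{dx}{x},
\end{equation}
provided $J_1$ is finite. To check this, note that optional stopping gives
$\Ex\sigma_x^2\le2x$, while the reflection principle gives
$\Pb(\sigma_x>t)\le x/\sqrt t$. Thus $\Ex\sigma_x\le4x$, which controls the
integral for $x\le1$. For $x>1$ we use $\sigma_xe^{-x\sigma_x}\le1/x$.

As $J_2>0$, it follows that $\Gamma(\lambda)>\Gamma(0)$ for small $\lambda>0$. By
(\ref{match}), the maximizers of $\Gamma$ then form a nonempty compact subset of
$(0,\infty)$. Finally, (\ref{kbound}) gives
$\kappa_n(z)\le\frac13\ln n-\ln\Lambda+2+o(1)$ for all $z$ with
$|\lambda|\ge\Lambda$. So the maximum of $\kappa_n$ is attained at bounded
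$\lambda$, where (\ref{window}) applies.

\begin{thm}\label{thm:mean}
Let $\lambda=n^{1/3}\ln z$ and $n\to\infty$. If $|\lambda|\to\infty$, then
$\kappa_n(z)=\kappa_\infty(z)+o(1)$, with the error given by (\ref{outside}) for
$z\in[1/z_0,z_0]$. Uniformly for bounded $\lambda$,
\[
\kappa_n(z)=\tfrac13\ln n+\Gamma(\lambda)+o(1),
\]
with $\Gamma$ given by (\ref{phi}) and (\ref{Gamma}). The maximum of $\kappa_n$
is $\frac13\ln n+\max\Gamma+o(1)$. For large $n$, every $z$ that attains it
satisfies $c\le(z-1)n^{1/3}\le C$, with absolute constants $c,C>0$.
\end{thm}

\subsection{The distribution}\label{new:law}

Our next aim is to compare $K$ with a Poisson variable of mean
$\kappa=\kappa_n(z)$, which we do by the Stein--Chen method. For every set
$\mathcal B$ of nonnegative integers there is a function $f$ such that
\begin{equation}
\kappa f(k+1)-kf(k)=\mathbf 1_{\mathcal B}(k)-\mathrm{Po}(\kappa)(\mathcal B),
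\end{equation}
with $\|f\|\le2\min\{1,\kappa^{-1/2}\}$ and
$|f(k+1)-f(k)|\le\min\{1,\kappa^{-1}\}$ for $k\ge1$ \cite{bhj92}.

Let $K^{(m)}$ be the number of cycle components of $D-M$. Deleting a strong
component leaves the others unchanged, so the argument that led to (\ref{exact})
gives
\begin{equation}
\Ex[Kf(K)]=\sum_m\frac{\alpha_m}{m}\,\Ex\left[w_mf(K^{(m)}+1)\right].
\end{equation}
Consequently,
$|\Pb(K\in\mathcal B)-\mathrm{Po}(\kappa)(\mathcal B)|\le\Sigma_1+\Sigma_2$,
where
\begin{align}
\Sigma_1&=\|f\|\sum_m\frac{\alpha_m}{m}\,\Ex|w_m-\Ex w_m|,\\
\Sigma_2&=\sum_m\frac{\psi_m}{m}\,\Ex\left|f(K+1)-f(K^{(m)}+1)\right|.
\end{align}
The quantity $d_m=\alpha_m\Ex|w_m-\Ex w_m|$ is at most $2\psi_m$ and at most
$2\alpha_m(1-\Ex Y_m)$. By (\ref{decay}), (\ref{short}), and (\ref{psiapprox}),
we may apply (\ref{sum2}), so $\Sigma_1\le C\|f\|\mu^{-1/20}$.

For $\Sigma_2$, let $K'$ be the number of cycle components of $D$ that avoid $M$.
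Then $K'\le K$ and $K'\le K^{(m)}$, and
$\Ex(K-K')\le(m/n)\sum_\ell\psi_\ell\le Cm/(n\eps)$. Hence
\begin{equation}\label{delete}
\Ex|K-K^{(m)}|\le\Ex K^{(m)}-\kappa+\frac{Cm}{n\eps}.
\end{equation}
There are two cases to consider.

Suppose first that $\eps\le n^{-1/6}$. Then $\kappa\ge c\ln n$ by (\ref{short}),
so $\Sigma_1=O((\ln n)^{-1/2})$. To bound (\ref{delete}), we compare digraphs on
$k-1$ and $k\le n$ nodes with the same $p$, using subscripts to tell them apart.
Explore from a set of $\ell\le k-1$ nodes not containing node $k$. The
probability that $\tau=t$ and node $k$ is not reached can be written in two ways,
which gives
\begin{equation}
q^t\,\Pb_{k-1}(\tau=t)=\frac{k-t}{k-\ell}\,\Pb_k(\tau=t).
\end{equation}
The factor $\alpha_\ell$ for $k-1$ nodes is $(k-\ell)/k$ times that for $k$
nodes. So, by (\ref{exact}), deleting a node multiplies the expected number of
cycle components by at most
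\begin{equation}
\max_{t\le k}\,(1-t/k)q^{-t}\le\max_{0\le u\le1}e^{(y-1)u-u^2/2}\le e^{C\eps^2}.
\end{equation}
Thus $\Ex K^{(m)}-\kappa\le C\kappa m\eps^2$ for $m\le\eps^{-2}$. For these $m$
we use (\ref{delete}) and the bound on the increments of $f$, and for larger $m$
we use the bound on $\|f\|$. The result is
\begin{equation}
\Sigma_2\le C\left(\eps^2+\frac1{n\eps}\right)\sum_m\psi_m\le C\eps
\le Cn^{-1/6}.
\end{equation}

Suppose now that $\eps>n^{-1/6}$, so that $\mu>n^{1/6}$ and
$\Sigma_1=O(n^{-1/120})$. For $m\le L$, the mean degree of $D-M$ is
$z+O(n^{-2/3})$, and in this range $|\kappa_\infty'|\le C/\eps$. Applying
(\ref{outside}) to $D$ and to $D-M$, with $z_0$ doubled, shows that
(\ref{delete}) is $O(n^{-1/120})$. The terms $m\le L$ of $\Sigma_2$ therefore add
up to $O(n^{-1/120})$. By (\ref{decay}), so do the others.

For $z$ outside $[1/z_0,z_0]$, the total variation distance is at most $2\kappa$.
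By (\ref{kbound}), this is uniformly small when $z_0$ is large. We have thus
established the following.

\begin{thm}\label{thm:law}
The total variation distance between the law of $K$ and the Poisson law of mean
$\kappa_n(z)$ tends to zero as $n\to\infty$, uniformly over all $0<z<n$. It is
$O((\ln n)^{-1/2})$ uniformly for $z\in[1/z_0,z_0]$. In particular, for bounded
$\lambda$, $(K-\frac13\ln n)/(\frac13\ln n)^{1/2}$ is asymptotically standard
normal.
\end{thm}

\subsection{The evolution}\label{new:evolution}

We now let $z$ play the role of time. Each possible edge appears at an
independent time, uniform on $(0,n)$, so the digraph at time $z$ has the law of
$D$. A cycle that is present but is not a cycle component can never become one.
A cycle component is therefore born when its last edge appears, and each edge
gives rise to at most one. We wish to describe the set $\Pi$ of pairs $(z,m)$
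such that a cycle component of length $m$ is born at time $z$. Its size $N$ is
the number of cycle components that ever exist.

Call a directed path with node set $M$ \emph{closable} if its edges are the only
ones that enter $M$ from nodes reachable from $M$. These are exactly the paths
that become cycle components when an edge from the last node to the first is
added. Let $R_m$ be the number of closable paths with $m$ nodes. Distinct
closable paths are closed by distinct edges, and each absent edge appears at
rate $1/(nq)$. So births of length $m$ occur at rate $r_m=R_m/(nq)$. As in
(\ref{exact}), $\Ex R_m=q\psi_m/p$, whence
\begin{equation}\label{rate}
\Ex r_m=\frac{\psi_m}{z},\qquad\Ex N=\int_0^n\sum_m\psi_m\,\frac{dz}{z}.
\end{equation}

We evaluate the integral with $z_0=2$. On $(0,1/2)$ the integrand is at most $2$.
On $(2,\infty)$ it is $O(z^{-2}\ln z)$, by (\ref{psibound}). By (\ref{nodes}), it
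tends to $S(z)/z$ for each fixed $z\neq1$, so dominated convergence applies on
both intervals. On $[1/2,2]$ we have $dz/z=n^{-1/3}d\lambda$. For fixed
$\Lambda\ge1$, the error term of (\ref{nodes}) then contributes
$O(\Lambda^{-1/20})$ over $|\lambda|\ge\Lambda$. Over $|\lambda|\le\Lambda$, the
integral tends by (\ref{decay}) and dominated convergence to
\begin{equation}
\Phi(\Lambda)=\int_{-\Lambda}^{\Lambda}\int_0^\infty
\varphi(\lambda,x)\,dx\,d\lambda.
\end{equation}

For $z<1$ we have $S(z)/z=1/(1-z)$. For $z$ just above $1$, the quantities
$1-z\eta$ and $1-z\eta^2$ are $z-1$ and $3(z-1)$, up to $O((z-1)^2)$. Thus
$S(z)/z=\frac53(z-1)^{-1}+O(1)$, and the integral
\begin{equation}
\nu_+=\int_1^\infty\left[\frac{S(z)}{z}
-\frac{5\cdot\mathbf 1_{z<2}}{3(z-1)}\right]dz
\end{equation}
converges. Collecting the three ranges, we find
\begin{equation}
\Ex N=\ln\frac{n^{1/3}}{\Lambda}+\Phi(\Lambda)
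+\frac53\ln\frac{n^{1/3}}{\Lambda}+\nu_++O(\Lambda^{-1/20})+o(1).
\end{equation}
We let $n$ and then $\Lambda$ tend to infinity. This shows that the limit in
\begin{equation}\label{nu}
\nu=\nu_++\lim_{\Lambda\to\infty}\left[\Phi(\Lambda)-\tfrac83\ln\Lambda\right]
\end{equation}
exists and that $\Ex N=\frac89\ln n+\nu+o(1)$. The same computation with
$\Lambda=1$ gives $\frac13\ln n+O(1)$ for the births before $z=1$ and
$\frac59\ln n+O(1)$ for those after.

To pass from the mean to the law, we show that the rates are nearly
deterministic. Let $|\lambda|\ge\lambda_0$ and $m\le L$. The square $R_m^2$
counts ordered pairs of closable paths, which may be disjoint or not.

Take two disjoint paths, and let $H$ be the digraph on the remaining $n-2m$
nodes. For both to be closable, their edges must be present and neither may have
a path back to itself through $H$. Given $H$, these requirements involve disjoint
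sets of edges. So disjoint pairs contribute at most
$n^{2m}p^{2m-2}\Ex\rho_m(H)^2$ to $\Ex R_m^2$.

Suppose instead that closable paths $P$ and $P'$ meet. Let $u$ and $v$ be the
first and last nodes of $P'$ that lie on $P$. Follow $P'$ backward from $v$ to
$u$. Since $P$ is closable, every edge met on the way belongs to $P$. The two
paths thus share a single segment, of $j\ge1$ nodes say. There are at most $m^3$
choices for $j$ and for the positions of the segment on the two paths, and $P'$
has $m-j$ further nodes and $m-j$ further edges. So these pairs contribute at
most $n^mp^{m-1}m^3\max\{1,z\}^m$.

Adding the two contributions, and using (\ref{ltwo}) and $m^3/n\le\delta^3$, we
get
\begin{equation}
\Ex(pR_m)^2\le z^{2m}s_m^2+C\mu^{1/5}\delta^{1/2}.
\end{equation}
Now $zr_m=pR_m/q$ has mean $\psi_m$, so by (\ref{psiapprox}) its variance is at
most $C\mu^{1/5}\delta^{1/2}$. Hence $d_m=z\,\Ex|r_m-\Ex r_m|$ is at most
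$C\mu^{1/10}\delta^{1/4}\le C\mu^{-1/10}$. Also, $d_m\le2\psi_m$ for all $m$ and
$z$. We use (\ref{sum1}) on $[1/2,2]$ and this last bound elsewhere, obtaining
\begin{equation}\label{discrepancy}
\int_0^n\sum_m\Ex|r_m-\Ex r_m|\,dz
\le C+C\int_{-\infty}^\infty\mu^{-21/20}\,d\lambda\le C.
\end{equation}

We finish with a standard device of Poisson approximation by compensators (cf.\
\cite{b83}). Evaluate $r_m$ just before time $z$. Using independent randomness,
keep each birth $(z,m)$ with probability $\min\{1,\Ex r_m/r_m\}$, and add
artificial births of length $m$ at rate $\max\{0,\Ex r_m-r_m\}$. The resulting
process $\Pi'$ has no simultaneous points and has the deterministic rates
$\Ex r_m$. By Watanabe's characterization \cite{b81}, such a process is Poisson.
The expected number of points removed or added is the left-hand side of
(\ref{discrepancy}). This proves our last result.

\begin{thm}\label{thm:evolution}
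The set $\Pi$ of birth times and lengths of cycle components can be coupled with
a Poisson process $\Pi'$, of intensity $\psi_m\,dz/z$ for length $m$, so that the
expected size of their symmetric difference is bounded by an absolute constant.
The total number of cycle components satisfies
\[
\Ex N=\tfrac89\ln n+\nu+o(1),
\]
with $\nu$ given by (\ref{nu}), and $(N-\frac89\ln n)/(\frac89\ln n)^{1/2}$ is
asymptotically standard normal. The numbers born before and after $z=1$ have
means $\frac13\ln n+O(1)$ and $\frac59\ln n+O(1)$. Centered at these means and
divided by their square roots, they converge to independent standard normal
variables.
\end{thm}

\subsection{Relation to earlier simulations}\label{new:simulation}

The curves reported in \cite{bds03} for the average number of cycle components
have three features, all of which agree with the results above. First, they peak
a little to the right of $z=1$. Theorem \ref{thm:exact} shows that the peak lies
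to the right for every $n\ge2$, and Theorem \ref{thm:mean} gives the order of the
displacement. Second, they fall faster on the left, in accordance with the term
$\ln3$ in (\ref{match}). Third, they grow slowly with $n$, and only near the
peak, as (\ref{outside}) and (\ref{window}) require.

We can also see why no value of the cutoff constant $A$ of \cite{bds03} can fit
the peak for large $n$. The sums in that paper stop at length $A\ln n$ and are
therefore $O(\ln\ln n)$. In the window, however, all lengths up to order
$n^{1/3}$ contribute.

\section{Conclusions}\label{concl}

We have counted the cycle components of a random digraph at every mean degree.
The known expression for fixed $z\neq1$ remains valid up to the edge of the
critical window. Inside the window it is replaced by
$\frac13\ln n+\Gamma(\lambda)$, and the law is asymptotically Poisson throughout.
Over the whole evolution of the digraph, the expected number of cycle components
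is $\frac89\ln n+\nu+o(1)$, and their births are Poisson up to a bounded expected
number of exceptions.

Two estimates carry the argument. One is the inequality (\ref{psibound}), which
holds for all $n$ and shows that cycle components are exponentially rare in their
length above the transition, just as they are below it. The other is
(\ref{ltwo}), which controls both the static law and the birth rates.

We do not claim that the exponent $1/20$ in (\ref{outside}) or the rate in
Theorem \ref{thm:law} is optimal, and we have not shown that $\Gamma$ has a
single maximizer. The corresponding analysis of the births of strong components
with more than one cycle is also left open.

\end{document}
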